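\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand\Re{\operatorname{Re}}
\newcommand\Ai{\operatorname{Ai}}
\title{On the convolution powers of complex functions on $\mathbb{Z}$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Randles and Saloff-Coste determined the order of the sup-norm, and the local limits, of the convolution powers of an arbitrary finitely supported complex function on $\mathbb{Z}$. We give a short, self-contained proof of their three main theorems. One integration by parts, applied to the whole complex phase, gives the upper bound, the existence of the attractors and both local limit theorems. It treats the dissipative and the oscillatory cases together. The lower bound follows from Parseval's identity and requires no limit theorem.
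\end{abstract}

\noindent{\small\bf Keywords:} Convolution powers, local limit theorems, van der Corput's lemma.\\

\noindent{\small\bf Mathematics Subject Classification:} Primary 42A85; Secondary 60F99.

\section{Introduction}

The convolution powers of a finitely supported function $\phi:\mathbb{Z}\to\mathbb{C}$ are given by $\phi^{(1)}=\phi$ and
\[
\phi^{(n)}(x)=\sum_{y\in\mathbb{Z}}\phi^{(n-1)}(x-y)\phi(y).
\]
For a probability distribution, they are asymptotically Gaussian and their height has order $n^{-1/2}$. Without positivity, both the shape and the rate can change. Randles and Saloff-Coste \cite{RSC} described what happens for every $\phi$ with \emph{admissible} support, meaning a finite support with at least two points. The purpose of this article is to prove their results more simply.

For a first example, take the Lax--Wendroff weights
\begin{equation}\label{LW}
\phi(-1)=-\tfrac18,\qquad \phi(0)=\tfrac34,\qquad \phi(1)=\tfrac38,
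\end{equation}
with $\phi=0$ elsewhere. Here $\|\phi^{(n)}\|_\infty$ has order $n^{-1/3}$, and $\phi^{(n)}$ resembles an Airy function traveling at speed $1/2$ (see Section \ref{exsec}).

In general, the answer is expressed through the Fourier transform
\[
\hat\phi(\xi)=\sum_{x\in\mathbb{Z}}\phi(x)e^{ix\xi},\qquad \xi\in\mathbb{R}.
\]
The three theorems below are those of \cite{RSC} and carry the same numbers.

\begin{theorem}\label{bound}
Suppose that $\phi$ has admissible support, and put $A=\sup|\hat\phi|$. For some integer $m\ge2$ and some $C,C'>0$,
\[
Cn^{-1/m}\le A^{-n}\|\phi^{(n)}\|_\infty\le C'n^{-1/m}\qquad\text{for all }n\ge1.
\]
\end{theorem}

Dividing $\phi$ by $A$, we assume from now on that $A=1$. As we check in Section \ref{localsec}, $|\hat\phi|$ equals $1$ at finitely many points $\xi_1,\dots,\xi_Q$ of $(-\pi,\pi]$, and for small $\xi$,
\begin{equation}\label{expansion}
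\hat\phi(\xi_q+\xi)=\hat\phi(\xi_q)e^{i\alpha_q\xi-P_q(\xi)},\qquad
P_q(\xi)=\beta_q\xi^{m_q}+O(\xi^{m_q+1}),
\end{equation}
where $P_q$ is analytic, $\alpha_q\in\mathbb{R}$, $m_q\ge2$, $\beta_q\ne0$ and $\Re\beta_q\ge0$. The integer in Theorem \ref{bound} is $m=\max_q m_q$. We number the points so that $m_q=m$ exactly when $q\le R$. The place of the Gaussian is taken by the \emph{attractors}
\begin{equation}\label{Hdef}
H_m^\beta(y)=\frac1{2\pi}\int_{\mathbb{R}}e^{-iyu-\beta u^m}\,du,\qquad \beta\in\{\beta_1,\dots,\beta_R\}.
\end{equation}
These are improper Riemann integrals, and their convergence is part of what we prove.

\begin{theorem}\label{strong}
Suppose that $\phi$ has admissible support, that $\sup|\hat\phi|=1$, and that
\begin{equation}\label{hyp}
m>2\quad\text{or}\quad\Re\beta_q>0\text{ for all }q\le R.
\end{equation}
Then, uniformly for $x\in\mathbb{Z}$,
\begin{equation}\label{global}
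\phi^{(n)}(x)=n^{-1/m}\sum_{q=1}^Re^{-ix\xi_q}\hat\phi(\xi_q)^nH_m^{\beta_q}\Big(\frac{x-\alpha_qn}{n^{1/m}}\Big)+o(n^{-1/m}).
\end{equation}
Moreover, there is a compact set $K\subseteq\mathbb{R}$ such that, for every $n$, the maximum of $|\phi^{(n)}|$ is attained in
\begin{equation}\label{packets}
\mathbb{Z}\cap\bigcup_{q=1}^R\big(\alpha_qn+Kn^{1/m}\big).
\end{equation}
\end{theorem}

Near each of the points $\alpha_qn$, hypothesis \eqref{hyp} can be dropped.

\begin{theorem}\label{weak}
Suppose that $\phi$ has admissible support and that $\sup|\hat\phi|=1$. Fix $q\le R$ and write $z=\lfloor\alpha_qn+xn^{1/m}\rfloor$. Then, uniformly for $x$ in any compact subset of $\mathbb{R}$,
\[
\phi^{(n)}(z)=n^{-1/m}\sum_{l\le R:\ \alpha_l=\alpha_q}e^{-iz\xi_l}\hat\phi(\xi_l)^nH_m^{\beta_l}(x)+o(n^{-1/m}).
\]
\end{theorem}

\begin{remark}
In the arXiv version of \cite{RSC}, Theorem 1.3 has $\hat\phi(\xi_l)^m$ in place of $\hat\phi(\xi_l)^n$. This is a misprint. The proof there gives the formula above, with the same range of summation.
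\end{remark}

Special cases of these theorems are due to Schoenberg \cite{Sch}, Greville \cite{Gre}, and Diaconis and Saloff-Coste \cite{DSC}. The general proof in \cite{RSC} follows Thom\'ee \cite{Tho} in sorting the points $\xi_q$ into two types, according to whether $\Re\beta_q$ vanishes. When it does, the integrand is factored into an oscillation and an amplitude. The oscillation is treated by van der Corput's lemmas, and the variation of the amplitude by a second exponent, the order of vanishing of $\Re P_q$. Three separate limit lemmas follow, and they are combined using decay estimates for the attractors. The lower bound is then derived from Theorem \ref{weak} by a Vandermonde argument. That step needs the attractors to be nonzero, for which \cite{RSC} relies in part on work of Hersh.

Much finer results are now known when every $\Re\beta_q$ is positive \cite{Coe,CF,ARV}, and for particular oscillatory schemes \cite{Cou}. Oscillatory cases on $\mathbb{Z}^d$ are studied in \cite{BR,Ran}, and an analogue of Theorem \ref{bound} for Blaschke products is proved in \cite{BFZ}. We know of no proof of the three theorems in full generality other than that of \cite{RSC}.

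Our proof begins, as usual, with Fourier inversion and rescaling. It then departs from \cite{RSC} in two ways. First, we do not factor the integrand. On either side of $0$, the second derivative of the complex phase stays in a fixed sector. Together with $|\hat\phi|\le1$, this gives the single tail estimate \eqref{tail}, which holds for all $m_q$ and $\beta_q$, and for the attractors as well as their approximants. The two types, the second exponent, the separate limit lemmas and the decay estimates are then unnecessary. Second, we obtain the lower bound directly, by averaging $\hat\phi^n$ over a short interval around one point $\xi_q$. The other points do not enter this average, so no cancellation between attractors has to be excluded.

Both tools have classical sources. Lemma \ref{vdc} is a variant of van der Corput's first and second derivative tests \cite[Chapter VIII]{Ste}, proved by the familiar device of regularizing $1/f'$ in an integration by parts. For related estimates with complex phases, see \cite[Section 7.7]{Hor} and \cite{Ruz}. The average in the lower bound is taken against the triangular kernel, as in Esseen's work on concentration functions \cite{Ess}. No result from these sources is assumed. Beyond calculus, we use only Fourier inversion, Parseval's identity and the Riemann--Lebesgue lemma.

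Section \ref{localsec} introduces the rescaled phases, and Section \ref{uppersec} proves the tail estimate and the upper bound. The attractors are constructed in Section \ref{attrsec} and the limit formulas are deduced in Section \ref{limitsec}. Section \ref{lowersec} contains the lower bound, Section \ref{masssec} locates the maximum, and Section \ref{exsec} gives two examples.

\section{Local behavior of $\hat\phi$}\label{localsec}

Let $a<b$ be the extreme points of the support of $\phi$. The coefficient of $e^{i(b-a)\xi}$ in $|\hat\phi|^2$ is $\phi(b)\overline{\phi(a)}\ne0$. Thus $1-|\hat\phi|^2$ is a nonzero trigonometric polynomial and has finitely many zeros $\xi_1,\dots,\xi_Q$ in $(-\pi,\pi]$. The function $\log(\hat\phi(\xi_q+\xi)/\hat\phi(\xi_q))$ is analytic near $0$, and its real part has a strict local maximum at $0$. Hence its derivative at $0$ is $i\alpha_q$ with $\alpha_q$ real, and it is not identically $i\alpha_q\xi$. This gives \eqref{expansion}, with $\Re P_q\ge0$. Put
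\[
P_{q,n}(u)=nP_q(un^{-1/m_q}),\qquad P_{q,\infty}(u)=\beta_qu^{m_q}.
\]
Then $P_{q,n}\to P_{q,\infty}$ uniformly on bounded sets. In particular, $\Re P_{q,\infty}\ge0$ on $\mathbb{R}$, and so $\Re\beta_q\ge0$.

Let $\eta_q=\frac13\Re\beta_q$ if this number is positive, and $\eta_q=\frac13|\beta_q|$ otherwise. Fix $\delta\in(0,\pi)$ so small that the intervals $[\xi_q-\delta,\xi_q+\delta]$ are disjoint modulo $2\pi$ and that, for $|\xi|\le\delta$, each $P_q$ is defined and
\begin{align}
\Big|\frac{d^j}{d\xi^j}\big(P_q(\xi)-\beta_q\xi^{m_q}\big)\Big|&\le\eta_q\Big|\frac{d^j}{d\xi^j}\xi^{m_q}\Big|&&\text{for }j=0,1,2,\label{close}\\
|P_l'(\xi)|&\le\tfrac12|\alpha_q-\alpha_l|&&\text{whenever }\alpha_q\ne\alpha_l.\label{drifts}
\end{align}
Set $D_{q,n}=[-\delta n^{1/m_q},\delta n^{1/m_q}]$ and $D_{q,\infty}=\mathbb{R}$. For finite $n$ and real $y$, define
\[
H_{q,n}(y)=\frac1{2\pi}\int_{D_{q,n}}e^{-iyu-P_{q,n}(u)}\,du.
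\]
In the inversion formula $\phi^{(n)}(x)=\frac1{2\pi}\int_{\mathbb{R}/2\pi\mathbb{Z}}\hat\phi(\xi)^ne^{-ix\xi}\,d\xi$, substitute $\xi=\xi_q+un^{-1/m_q}$ on $[\xi_q-\delta,\xi_q+\delta]$. Outside these intervals, $|\hat\phi|\le r$ for some $r<1$. Therefore, uniformly for $x\in\mathbb{Z}$,
\begin{equation}\label{split}
\phi^{(n)}(x)=\sum_{q=1}^Qn^{-1/m_q}e^{-ix\xi_q}\hat\phi(\xi_q)^nH_{q,n}\Big(\frac{x-\alpha_qn}{n^{1/m_q}}\Big)+O(r^n).
\end{equation}
The next lemma records what we need to know about the phases.

\begin{lemma}\label{phase}
Fix $q$ and write $k=m_q$, $\beta=\beta_q$. Let $1\le n\le\infty$, $y\in\mathbb{R}$ and $f(u)=iyu+P_{q,n}(u)$. On each half $\{u\in D_{q,n}:\pm u\ge0\}$ there is a constant $\omega$ with $|\omega|=1$ such that
\begin{equation}\label{sector}
\Re f\ge0\qquad\text{and}\qquad|f''|\le2\Re(\omega f'').
\end{equation}
Moreover, for $u\in D_{q,n}$,
\begin{equation}\label{derivs}
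|f''(u)|\ge|\beta||u|^{k-2},\qquad
|f'(u)|\ge\max\big\{(\Re\beta)|u|^{k-1},\ |\beta||u|^{k-1}-|y|\big\}.
\end{equation}
\end{lemma}

\begin{proof}
We have seen that $\Re f\ge0$. Condition \eqref{close} is invariant under the rescaling, so it holds for $P_{q,n}$ on $D_{q,n}$; for $n=\infty$ it is trivial. Hence
\[
f'(u)=iy+ku^{k-1}b_1(u),\qquad f''(u)=k(k-1)u^{k-2}b_2(u),
\]
where $|b_j(u)-\beta|\le\eta_q\le|\beta|/3$. Since $|b_2|\le\frac43|\beta|\le2\Re(\bar\beta b_2/|\beta|)$, we may take $\omega=(\pm1)^k\bar\beta/|\beta|$. The bounds \eqref{derivs} follow from $\frac23k\ge1$, from $|b_j|\ge\frac23|\beta|$ and, when $\Re\beta>0$, from $|f'|\ge|\Re f'|$ and $\Re b_1\ge\frac23\Re\beta$.
\end{proof}

\section{The upper bound}\label{uppersec}

The following lemma is our only estimate for oscillatory integrals.

\begin{lemma}\label{vdc}
Let $I$ be a compact interval, and let $f\in C^2(I)$ be a complex function satisfying \eqref{sector} for some constant $\omega$ with $|\omega|=1$. Let $\lambda>0$, and suppose that at each point of $I$ either $|f'|\ge\lambda$ or $|f''|\ge\lambda^2$. Then
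\[
\Big|\int_Ie^{-f(u)}\,du\Big|\le\frac{18}\lambda.
\]
\end{lemma}

\begin{proof}
Put $\rho=\max\{|f'|,\lambda\}$ and $w=\overline{f'}/\rho^2$. The function $w$ is Lipschitz and $|w|\le1/\lambda$. It equals $1/f'$ where $|f'|\ge\lambda$, and $\overline{f'}/\lambda^2$ where $|f'|\le\lambda$. Either expression gives $|w'|\le|f''|/\rho^2$ wherever $w'$ exists. We also have $|1-wf'|\le|f''|/\rho^2$. Indeed, the left side vanishes where $|f'|\ge\lambda$, and elsewhere it is at most $1\le|f''|/\lambda^2$. Integrating the identity
\[
e^{-f}=-(we^{-f})'+(w'+1-wf')e^{-f}
\]
and using $|e^{-f}|\le1$, we obtain
\[
\Big|\int_Ie^{-f}\,du\Big|\le\frac2\lambda+2\int_I\frac{|f''|}{\rho^2}\,du.
\]
The real function $t=\Re(\omega f')$ satisfies $|t|\le|f'|$ and $|f''|\le2t'$. Therefore
\[
\int_I\frac{|f''|}{\rho^2}\,du\le\int_I\frac{2t'\,du}{\max\{t^2,\lambda^2\}}\le\int_{\mathbb{R}}\frac{2\,dt}{\max\{t^2,\lambda^2\}}=\frac8\lambda.\qedhere
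\]
\end{proof}

Now let $M>0$, $y\in\mathbb{R}$ and $1\le n\le\infty$, and let $I\subseteq D_{q,n}$ be a compact interval on which $|u|\ge M$. Lemmas \ref{phase} and \ref{vdc} give the \emph{tail estimate}
\begin{equation}\label{tail}
\Big|\int_Ie^{-iyu-P_{q,n}(u)}\,du\Big|\le\frac{18}{\Lambda_q(M,y)},
\end{equation}
where
\[
\Lambda_q(M,y)=\max\big\{|\beta_q|^{1/2}M^{m_q/2-1},\ (\Re\beta_q)M^{m_q-1},\ |\beta_q|M^{m_q-1}-|y|\big\}.
\]

\begin{proof}[Proof of the upper bound in Theorem \ref{bound}]
Bound the integrand of $H_{q,n}$ by $1$ where $|u|\le1$, and apply \eqref{tail} with $M=1$ to the remaining intervals, of which there are at most two. This gives
\[
2\pi|H_{q,n}(y)|\le2+36|\beta_q|^{-1/2}
\]
for all $n$ and $y$. Since $m_q\le m$, \eqref{split} yields $\|\phi^{(n)}\|_\infty\le C'n^{-1/m}$.
\end{proof}

The same bound shows that the terms of \eqref{split} with $m_q<m$ are negligible. That is, uniformly for $x\in\mathbb{Z}$,
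\begin{equation}\label{reduced}
\phi^{(n)}(x)=n^{-1/m}\sum_{q=1}^Re^{-ix\xi_q}\hat\phi(\xi_q)^nH_{q,n}\Big(\frac{x-\alpha_qn}{n^{1/m}}\Big)+o(n^{-1/m}).
\end{equation}

\section{The attractors $H_m^\beta$}\label{attrsec}

We now let $M\to\infty$ in the tail estimate.

\begin{proposition}\label{attr}
Let $q\le R$. The integral defining $H_m^{\beta_q}$ converges, $H_m^{\beta_q}$ is continuous, and $H_{q,n}\to H_m^{\beta_q}$ uniformly on compact sets. If $m>2$ or $\Re\beta_q>0$, then $H_{q,n}\to H_m^{\beta_q}$ uniformly on $\mathbb{R}$, and $H_m^{\beta_q}$ vanishes at infinity.
\end{proposition}

\begin{proof}
Let $S=\mathbb{R}$ if $m>2$ or $\Re\beta_q>0$, and let $S$ be any compact interval otherwise. By the definition of $\Lambda_q$,
\[
\varepsilon(M):=\sup_{y\in S}\frac{18}{\Lambda_q(M,y)}\longrightarrow0\qquad\text{as }M\to\infty.
\]
Thus \eqref{tail} with $n=\infty$ is the Cauchy criterion for \eqref{Hdef} at both ends, uniformly on $S$. So $H_m^{\beta_q}$ exists, and on $S$ it is the uniform limit of the functions $\frac1{2\pi}\int_{-M}^Me^{-iyu-\beta_qu^m}du$. These are continuous, and they vanish at infinity by the Riemann--Lebesgue lemma. Hence $H_m^{\beta_q}$ is continuous, and it vanishes at infinity when $S=\mathbb{R}$.

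Once $\delta n^{1/m}\ge M$, we may apply \eqref{tail} to the two tails of $H_{q,n}$ and to the two tails of $H_m^{\beta_q}$. This gives
\[
2\pi\sup_S\big|H_{q,n}-H_m^{\beta_q}\big|\le\int_{-M}^M\big|e^{-P_{q,n}(u)}-e^{-P_{q,\infty}(u)}\big|\,du+4\varepsilon(M).
\]
Let $n\to\infty$, so that the integral tends to $0$, and then let $M\to\infty$.
\end{proof}

\section{Local limits}\label{limitsec}

\begin{proof}[Proof of \eqref{global}]
Under \eqref{hyp}, Proposition \ref{attr} gives $H_{q,n}=H_m^{\beta_q}+o(1)$ uniformly on $\mathbb{R}$ for each $q\le R$. Insert this in \eqref{reduced}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
Let $|x|\le L$ and apply \eqref{reduced} at the integer $z$. The function $H_{l,n}$ is evaluated at $y_l=(z-\alpha_ln)n^{-1/m}$, and
\[
\big|y_l-x-(\alpha_q-\alpha_l)n^{1-1/m}\big|\le n^{-1/m}.
\]
If $\alpha_l=\alpha_q$, then $H_{l,n}(y_l)=H_m^{\beta_l}(x)+o(1)$ uniformly in $x$. This follows from Proposition \ref{attr} and the uniform continuity of $H_m^{\beta_l}$ on $[-L-1,L+1]$.

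If $\alpha_l\ne\alpha_q$, then \eqref{drifts} gives $|P_{l,n}'|\le\frac12|\alpha_q-\alpha_l|n^{1-1/m}$ on $D_{l,n}$. On that interval, therefore,
\[
|iy_l+P_{l,n}'(u)|\ge\lambda_n:=\tfrac12|\alpha_q-\alpha_l|n^{1-1/m}-L-1.
\]
For large $n$, Lemma \ref{vdc} on the two halves of $D_{l,n}$ gives $2\pi|H_{l,n}(y_l)|\le36/\lambda_n$, which tends to $0$.
\end{proof}

\section{The lower bound}\label{lowersec}

This section uses only \eqref{expansion} and \eqref{close}.

\begin{proof}[Proof of the lower bound in Theorem \ref{bound}]
Choose $c\in(0,\delta]$ with $\frac43|\beta_1|c^m\le\frac12$, and put $h=cn^{-1/m}$. For $|\xi|\le h$, \eqref{close} gives $|nP_1(\xi)|\le\frac12$. Since $|e^{-\zeta}-1|\le|\zeta|$ when $\Re\zeta\ge0$, it follows that $\Re e^{-nP_1(\xi)}\ge\frac12$. On the other hand, by \eqref{expansion},
\[
e^{-nP_1(\xi)}=\hat\phi(\xi_1)^{-n}\sum_{x\in\mathbb{Z}}\phi^{(n)}(x)e^{ix\xi_1}e^{i(x-\alpha_1n)\xi}.
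\]
Set $\xi=s-t$ and integrate over $(s,t)\in[0,h]^2$ to get
\[
\frac{h^2}2\le\|\phi^{(n)}\|_\infty\sum_{x\in\mathbb{Z}}\Big|\int_0^he^{i(x-\alpha_1n)s}\,ds\Big|^2=2\pi h\,\|\phi^{(n)}\|_\infty.
\]
The equality is Parseval's identity for $e^{-i\alpha_1ns}\mathbf{1}_{[0,h]}(s)$ on $[0,2\pi]$. Hence $\|\phi^{(n)}\|_\infty\ge\frac c{4\pi}n^{-1/m}$ for every $n\ge1$.
\end{proof}

\section{Concentration of mass}\label{masssec}

\begin{proof}[End of the proof of Theorem \ref{strong}]
Let $C$ be the constant in the lower bound. By Proposition \ref{attr}, there is a compact set $K$ outside which $|H_m^{\beta_q}|\le C/(2R)$ for all $q\le R$. By \eqref{global}, there is then an $N$ such that
\[
|\phi^{(n)}(x)|<Cn^{-1/m}\le\|\phi^{(n)}\|_\infty
\]
for all $n>N$ and all integers $x$ outside \eqref{packets}. For these $n$ the maximum is therefore attained in \eqref{packets}. For each $n\le N$, choose a point $x_n$ at which $|\phi^{(n)}|$ is largest, and add $(x_n-\alpha_1n)n^{-1/m}$ to $K$.
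\end{proof}

\section{Examples}\label{exsec}

\subsection{An Airy limit}

For the weights \eqref{LW}, one computes
\[
|\hat\phi(\xi)|^2=1-\tfrac34\sin^4(\xi/2),\qquad\log\hat\phi(\xi)=\tfrac i2\xi-\tfrac i{16}\xi^3+O(\xi^4).
\]
So $Q=1$, $\xi_1=0$, $m=3$, $\alpha_1=1/2$ and $\beta_1=i/16$. The first entry of $\Lambda_1$ is $\sqrt M/4$, so the tails are small uniformly in $y$. As $H_3^{i/3}=\Ai$, Theorem \ref{strong} and a change of scale give, uniformly on $\mathbb{Z}$,
\[
\phi^{(n)}(x)=(3n/16)^{-1/3}\Ai\Big(\frac{x-n/2}{(3n/16)^{1/3}}\Big)+o(n^{-1/3}).
\]

\subsection{A limit that is only local}

The opening example of \cite{RSC} has $\hat\phi(\xi)=1-\frac i2\sin^2(\xi/2)-\sin^4(\xi/2)$. Here $Q=1$, $\xi_1=0$, $m=2$, $\alpha_1=0$ and $\beta_1=i/8$, so
\[
\Lambda_1(M,y)=\max\{8^{-1/2},\ M/8-|y|\}.
\]
This tends to infinity with $M$ uniformly for bounded $y$, but not uniformly on $\mathbb{R}$. The loss of uniformity is unavoidable. The attractor $H_2^{i/8}(y)=(\pi i/2)^{-1/2}e^{2iy^2}$ has constant modulus, while $\phi^{(n)}$ has finite support. Thus Theorem \ref{weak} applies, but \eqref{global} cannot hold uniformly on $\mathbb{Z}$.

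\end{document}
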